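# Scaling Limits of Multitype Forests with a Given Degree Sequence and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the scaling limits of uniform forests with $d$ types in which every vertex has a prescribed number of children of each type. The limits form a new family of random real trees, the *multitype inhomogeneous continuum random trees*. Their finite-dimensional laws are those of coalescing Markov chains weighted by a determinant. We allow vertices of large degree and any number of time scales in the mixing of the types. Gromov–Hausdorff–Prokhorov convergence holds under a Grey-type condition.

We apply this to multitype Bienaymé–Galton–Watson forests conditioned on the size of each type. Weakly coupled types give a limit which is still multitype. Irreducible offspring laws give the Brownian tree under finite variance alone, where exponential moments were previously required. Heavy-tailed laws give a tree built from a multidimensional stable bridge.

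## 1. Introduction

A critical Bienaymé–Galton–Watson tree with finite variance, conditioned on its size, converges to the Brownian *continuum random tree* (CRT) [2]. Such a tree is a mixture of uniform trees with a given degree sequence. Broutin and Marckert [11] proved convergence of the latter to the CRT when the degrees are small. Blanc-Renaudie [9] treated general degrees, where the limits are the *inhomogeneous continuum random trees* (ICRT) of [3, 12]; see also [7].

Less is known for *multitype Bienaymé–Galton–Watson* (MBGW) forests. Miermont [16] obtained the CRT by conditioning on the number of individuals of one type, and Berzunza Ojeda [6] studied heavy tails. Haas and Stephenson [15] weakened Miermont's moment assumption and found multitype fragmentation limits for Markov branching trees. Angtuncio Hernández and Clancy [5] constructed multitype Lévy trees as limits of MBGW trees conditioned to be large.

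Angtuncio Hernández [4] studied uniform multitype forests with a given degree sequence, and MBGW forests conditioned on the size of *every* type (CMBGW forests). He showed how to simulate both, and suggested that CMBGW forests should converge to a continuum multitype forest. The strongest result we know in this direction is due to Addario-Berry, Beltran, Stufler and Thévenin [1]. For a fixed offspring law with exponential moments and one critical component, they show that the limit is the Brownian CRT. We know of no scaling limit for multitype forests with a given degree sequence, nor of a limit of CMBGW forests that retains the types.

This paper provides both. The proof has four steps.

1. We follow ancestral lines towards the root in a model where cycles are allowed. Forbidding cycles changes the law of these lines by a ratio of determinants.
2. A balance equation splits the types into *blocks*. Types mix inside a block, and a line changes block a tight number of times.
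3. The $d\times d$ determinant reduces to a determinant indexed by the blocks.
4. An exact inequality bounds heights by the Green function of the chain of types, which gives tightness.

Several ideas are borrowed. Lemma 1 is a form of the enumeration in [4, 13]. Exponential clocks on slots and chaining along doubly exponential scales come from [8, 9]. The reduction to one type in Lemma 2 comes from [16]. Exploring towards the root is as in Wilson's algorithm [19] and in [10].

*Organization of the paper.* Section 2 states the results. Section 3 contains the determinant estimates. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 treats CMBGW forests. The Appendix proves Proposition 1 and identifies the case of one block.

## 2. Main results

### 2.1. Coding multitype forests

A *degree sequence* consists of a finite set $V=V_1\sqcup\dots\sqcup V_d$, child vectors $\kappa(v)\in\mathbb Z_+^d$ and a root-type $\mathbf r\in\mathbb Z_+^d\setminus\{0\}$, such that $\mathbf r+\sum_v\kappa(v)=\mathbf n$. Here $n_j=|V_j|\ge1$, and we put $n=|V|$.

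The vertex $v$ owns a set $S(v)$ of *slots*, $\kappa_j(v)$ of them of type $j$. An extra vertex $o$, of type $0$, owns $r_j$ *root slots* of type $j$. A *configuration* places the vertices of each type bijectively in the slots of that type. The parent of a vertex is the owner of its slot.

Let $\mathbb P_0$ be the uniform law on configurations, and let $\mathbb P$ be $\mathbb P_0$ conditioned on having no cycle. Under $\mathbb P$ we obtain a tree $T$ rooted at $o$. It is a uniform multitype plane forest with the given child vectors, with its roots joined to $o$. In [4] only the one-dimensional marginals of the child vectors are prescribed; that model is a mixture of ours.

Let $Q_{ji}$ be the fraction of the slots of type $j$ whose owner has type $i\in\{0,\dots,d\}$. The substochastic matrix $Q=(Q_{ji})_{j,i\in[d]}$ describes one step towards the root.

### 2.2. Hypotheses and parameters

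Consider a sequence of degree sequences, with $d$ fixed, and scales $\lambda\to\infty$. We omit the index of the sequence, and $c,C$ denote positive constants not depending on it. A *gauge* is a row vector $\nu$ such that
$$c\le\nu_j\le C\lambda,\qquad \nu(I-Q)=O(1).\tag{1}$$
A gauge always exists: $\nu=\mathbf 1(I-Q+\lambda^{-1}I)^{-1}$ satisfies $1/2\le\nu_j\le d\lambda$ and $\nu(I-Q)=\mathbf 1-\nu/\lambda$. One should think of $\nu_j$ as the number of visits to type $j$ in $\lambda$ steps.

Fix a gauge. A slot $s$ of type $j$ has *weight* $\gamma_s=\gamma_j=\nu_j/n_j$. Our hypotheses are the following.

**H1.** $\gamma^*:=\max_j\gamma_j\to0$.

**H2.** $\sum_{v\in V}\sum_{s\ne s'\in S(v)}\gamma_s\gamma_{s'}=O(1)$, the inner sum being over ordered pairs.

Informally, no given slot is likely to be used in $\lambda$ steps, and two lines of that length meet $O(1)$ times. For one tree with one type, take $\nu=\lambda=n/(\sum_v\kappa(v)(\kappa(v)-1))^{1/2}$. Then H2 is automatic, and H1 with $\lambda\to\infty$ is the ICRT regime of [9].

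The *flux* $\phi_{ji}=\nu_jQ_{ji}$ is the weight of the slots of type $j$ owned by type $i$. We write $\phi(J,J')$ and $\nu(J)$ for sums over sets of types. By (1), $\varrho:=\phi([d],0)$ is bounded. A partition $B_1,\dots,B_m$ of $[d]$ is a partition into *blocks* if
$$\phi(B_a,B_b)=O(1)\quad(a\ne b),\qquad \Phi:=\min_a\ \min_{\emptyset\ne J\subsetneq B_a}\phi(J,B_a\setminus J)\to\infty,\tag{2}$$
with $\min\emptyset=\infty$. The block of a vertex or slot is that of its type. Let $S_a(v)$ be the set of slots of $v$ in block $a$, let $\theta_v(a)$ be its weight, and put $|\theta_v|=\sum_a\theta_v(a)$.

A *parameter* $\Theta$ consists of:

- nonnegative numbers $\beta_a,\sigma_a,\rho_a$ and $q_{ab}$, for $a\ne b$ in $[m]$;
- a probability vector $\hat\rho$, proportional to $\rho$ if $\rho\ne0$;
- *hubs* $h\ge1$, each with a block $a_h$ and a vector $\theta_h\in\mathbb R_+^m$.

We require $\sum_h|\theta_h|^2<\infty$ and $L_{ab}:=q_{ab}+\sum_{h:a_h=b}\theta_h(a)<\infty$ for $a\neq b$.

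**Definition.** The degree sequences *converge to* $\Theta$ if there are blocks and enumerations $v_1,v_2,\dots$ of $V$ with the following properties.

1. $\theta_{v_h}\to\theta_h$, the block of $v_h$ is eventually $a_h$ if $\theta_h\ne0$, and $\lim_{h\to\infty}\limsup\max_{l>h}|\theta_{v_l}|=0$.
2. $\sum_v\sum_{s\ne s'\in S_a(v)}\gamma_s\gamma_{s'}\to\sigma_a^2+\sum_h\theta_h(a)^2$.
3. $\nu(B_a)/\lambda\to\beta_a$, and $\phi(B_a,B_b)\to L_{ab}$ for $a\ne b$.
4. $\phi(B_a,0)\to\rho_a$ and $\phi(B_a,0)/\varrho\to\hat\rho_a$.

We call $\Theta$ *admissible* if the Markov chain on $[m]$ with rates $L$ satisfies one of the following.

- **(a)** From every block it can reach a block with $\rho_a>0$.
- **(b)** $\rho=0$, and it has a unique closed communicating class. This class contains a block with $\hat\rho_a>0$, and a block $b$ with $\sigma_b>0$ or $\theta_h(b)>0$ for some $h$.

Let $\Lambda_0$ be the matrix with off-diagonal entries $-L_{ab}$ and row sums $\rho_a$. By the matrix-tree theorem, $Z:=(\operatorname{adj}(\Lambda_0)\hat\rho)_1$ is positive when $\Theta$ is admissible.

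**Proposition 1.** *(i) Under H1 and H2, every subsequence has a further subsequence converging to a parameter.*

*(ii) Every parameter is the limit of degree sequences satisfying H1 and H2.*

Thus, up to subsequences, Theorem 1 below only requires H1, H2 and admissibility. We do not treat inadmissible parameters. For these, at scale $\lambda$, either the chain is not connected to the roots or its closed class has no branching.

### 2.3. The multitype inhomogeneous continuum random tree

Take $m$ half-lines. Under $\mathbf P$, half-line $a$ carries independent Poisson processes of

- *$h$-points*, at rate $\theta_h(a)$, for each $h$;
- *exits to $b$*, at rate $q_{ab}$, for each $b\ne a$;
- *root points*, at rate $\rho_a$;
- *pairs* $x<y$, with intensity $\sigma_a^2\,dx\,dy$.

Each half-line has a cursor, initially at $0$. Given starting blocks $b_1,\dots,b_k$, we draw $k$ lines one after another, without resetting the cursors. While the current line is in block $a$, cursor $a$ advances at unit speed and the line gains length at speed $\beta_a$. The rules are as follows.

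1. At an exit to $b$, the line moves to block $b$.
2. At the first $h$-point ever met, hub $h$ is placed at the current point of the line and becomes *visited*. The line moves to block $a_h$.
3. At any later $h$-point, the line ends and is glued to hub $h$.
4. At the upper point $y$ of a pair, the line ends and is glued to the point drawn when the cursor was at $x$.
5. At a root point, the line ends and is glued to the root.

Changes of block and endings are locally finite. A line glued to itself is a *loop*, and it stops the construction.

Let $\ell_a$ be the final position of cursor $a$. Define the $m\times m$ matrix $\Lambda$ by
$$\Lambda_{ab}=-q_{ab}-\sum_{h\text{ unvisited},\,a_h=b}\theta_h(a)\quad(a\ne b),\qquad \sum_b\Lambda_{ab}=\rho_a+\sigma_a^2\ell_a+\sum_{h\text{ visited}}\theta_h(a).\tag{3}$$
Under $\mathbf P^{a,x}$ we add one root point at position $x$ of half-line $a$. Let $\mathcal S$ be the event that all lines end, none is a loop, and the first ends at the added point. The tree $\mathcal T_\Theta(b_1,\dots,b_k)$ is the resulting rooted tree, marked at the $k$ starting points, under the measure
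$$F\longmapsto\frac1Z\sum_a\hat\rho_a\int_0^\infty\mathbf E^{a,x}\big[F\det\Lambda;\ \mathcal S\big]\,dx.\tag{4}$$
If $m=1$, $\beta_1=1$ and $\rho=0$, these are the marginals of the usual ICRT (see the Appendix).

### 2.4. Scaling limits of multitype forests with a given degree sequence

For $u,v\in T$, let $\operatorname{dist}_a(u,v)$ be the number of edges between $u$ and $v$ whose child endpoint is in block $a$. In the continuum tree, $\operatorname{dist}_a$ measures the length drawn in block $a$. In both cases the distance is $\sum_a\operatorname{dist}_a$.

**Theorem 1 (Convergence of the spanned subtrees).** *Assume H1 and H2, and that the degree sequences converge to an admissible $\Theta$. Then (4) is a probability law. Let $U_0=o$, and let $U_1,\dots,U_k$ be independent uniform vertices of given types $j_p\in B_{b_p}$. Then*
$$\big(\lambda^{-1}\operatorname{dist}_a(U_p,U_{p'}):\ a\in[m],\ 0\le p,p'\le k\big)$$
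*converges in law to the corresponding array of $\mathcal T_\Theta(b_1,\dots,b_k)$.*

In particular the laws (4) are consistent. The *multitype ICRT* $\mathcal T_\Theta$ is the completion of the union of these trees, along a sequence $(b_p)$ containing each block infinitely often. By Proposition 1(ii), it is defined and occurs as a limit for every admissible $\Theta$.

Equip $T$ with the uniform probability measures on $V_1,\dots,V_d$. We use the rooted Gromov–Prokhorov (GP) and Gromov–Hausdorff–Prokhorov (GHP) topologies, with one Prokhorov term for each measure. Put
$$\psi_a(x)=\sum_{v\in V}\sum_{s\in S_a(v)}\gamma_s\min\{1,\ x(\theta_v(a)-\gamma_s)\}.$$

**H3.** There are $\delta,x_0>0$ and a nondecreasing $\varphi>0$ with $\int^\infty\frac{dx}{x\varphi(x)}<\infty$ such that, eventually, $\gamma^*+1/\Phi\le n^{-\delta}$. Moreover, each block satisfies either $\nu(B_a)\log n=o(\lambda)$, or eventually $\psi_a\ge\varphi$ on $[x_0,n^\delta]$.

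**Theorem 2 (Convergence of metric spaces).** *Under the hypotheses of Theorem 1:*

*(i) if $\sigma_a>0$ or $\sum_h\theta_h(a)=\infty$ whenever $\beta_a>0$, then $\lambda^{-1}T\to\mathcal T_\Theta$ in law for the GP topology;*

*(ii) if H3 holds, then $\mathcal T_\Theta$ is compact and $\lambda^{-1}T\to\mathcal T_\Theta$ in law for the GHP topology.*

*For every $j\in B_a$, the $j$-th limit measure is the limit of the empirical measures of the marked points started in block $a$.*

With one type, the integral test in H3 is the necessary and sufficient condition for compactness of the ICRT [8].

### 2.5. MBGW forests conditioned on the size of each type

Let $\mathcal F_N$ be an MBGW forest with offspring laws $\mu_1^N,\dots,\mu_d^N$ on $\mathbb Z_+^d$, mean matrix $M^N$ and root-type $\mathbf r=\mathbf r(N)$. We condition it to have $n_j=n_j(N)$ individuals of type $j$ for all $j$, an event assumed to have positive probability. Its roots are joined to $o$. The coordinates of $\mu_i^N$ need not be independent.

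**H4.** Each $\mu_i^N$ converges weakly, together with its second moments, to a law $\mu_i$ of finite variance. Each $\mu_i^N$ is carried by a coset of the group $\Gamma$ generated by $\bigcup_l(\operatorname{supp}\mu_l-\operatorname{supp}\mu_l)$. Moreover
$$n_j/N\to x_j\in(0,\infty),\qquad \mathbf nM^N=\mathbf n+O(\sqrt N),\qquad \mathbf r=O(\sqrt N).$$

The coset condition is automatic if $\mu^N=\mu$ or $\Gamma=\mathbb Z^d$.

With $M=\lim M^N$, the matrix $Q^\infty_{ji}=x_iM_{ij}/x_j$ is stochastic. Take as blocks its recurrent classes, with $\beta_a=1$, and its transient states as singletons, with $\beta_a=0$. For recurrent $j$, let $x_ju_j$ be the stationary probability of $j$ within its class, and put $w_j=u_j/\sqrt N$. For transient $j$, put $u_j=0$ and $w_j=1/n_j$. Define
$$\sigma_a^2=\sum_ix_i\int\Big[\Big(\sum_{j\in B_a}u_j\kappa_j\Big)^2-\sum_{j\in B_a}u_j^2\kappa_j\Big]\mu_i(d\kappa),\qquad q_{ab}=\lim\sum_{j\in B_a,\,i\in B_b}w_jn_iM^N_{ij},$$
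$$\rho_a=\lim\sum_{j\in B_a}w_jr_j,\qquad \hat\rho_a=\lim\frac{\sum_{j\in B_a}w_jr_j}{\sum_jw_jr_j}.$$

**Theorem 3 (Finite variance).** *Assume H4, that all roots have recurrent types, and that these limits exist and are finite. Assume that $\sigma_a>0$ for each recurrent class, and that the resulting parameter $\Theta$, which has no hubs, is admissible. Then $N^{-1/2}\mathcal F_N\to\mathcal T_\Theta$ in law for the GHP topology.*

**Corollary 1 (Brownian limit).** *Let $\mu$ be fixed, irreducible and critical, with finite variance, and let some type have at least two children with positive probability. Let $\mathbf x,\mathbf u$ be its left and right Perron vectors, with $\sum x_j=\sum x_ju_j=1$. If $\mathbf r$ is fixed and $\mathbf n=N\mathbf x+O(\sqrt N)$, then $\frac{\sigma_1}{2\sqrt N}\mathcal F_N$ converges for the GHP topology to the tree coded by a standard Brownian excursion.*

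For the conditioning on all types, this removes the exponential moments assumed in [1]. Attached subcritical components are also covered by Theorem 3, as transient types.

**Example (a limit with two types).** Let an individual of type $i\in\{1,2\}$ have a Poisson$(1)$ number of children of its own type. Independently, let it have a Poisson$(c_{ij}/\sqrt N)$ number of the other type $j$, with $c_{ij}>0$. Take one root of type 1 and $n_j\sim x_jN$. Then $m=2$, $\sigma_j^2=1/x_j$ and $q_{ji}=x_ic_{ij}/x_j$. In the limit, the ancestral line of a typical individual is a path of the two-state chain that ends in state 1. Its duration is integrated against Lebesgue measure, and it is weighted by
$$q_{21}^{-1}\big(q_{21}\sigma_1^2\ell_1+q_{12}\sigma_2^2\ell_2+\sigma_1^2\sigma_2^2\ell_1\ell_2\big)\,e^{-(\sigma_1^2\ell_1^2+\sigma_2^2\ell_2^2)/2},$$
where $\ell_j$ is the time spent in state $j$.

**Theorem 4 (Heavy tails).** *Let $\mu$ be fixed, irreducible and critical, with $\Gamma=\mathbb Z^d$ and $\mathbf x,\mathbf u$ as above. Let $R_N$ be regularly varying of index $1/\alpha$, with $1<\alpha<2$. Assume that $N\mu_i(R_N\,\cdot)$ converges to a Lévy measure $\Pi_i$ on continuity sets bounded away from $0$, and that $\Pi=\sum x_i\Pi_i$ is not carried by a hyperplane. Let $\mathbf r$ be fixed and $(\mathbf n-N\mathbf x)/R_N\to\mathbf z$.*

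*Then $(R_N/N)\mathcal F_N$ converges for the GHP topology to the ICRT with $\sigma=0$ and random weights $\theta_h=\mathbf u\cdot\Delta_h$. Here $(\Delta_h)$ are the jumps of the bridge of duration one, from $0$ to $\mathbf z(I-M)$, of the centred stable process with Lévy measure $\Pi$.*

## 3. Determinants and heights

Given conductances $c_{ji}\ge0$ for $j\in[d]$ and $i\in\{0,\dots,d\}\setminus\{j\}$, their *Laplacian* is the $d\times d$ matrix with off-diagonal entries $-c_{ji}$ and row sums $c_{j0}$. By the matrix-tree theorem, its determinant is the total weight of the spanning trees directed towards $0$. The determinant and all principal minors are therefore homogeneous polynomials in the conductances, of degree at most $d$, with nonnegative coefficients.

**Lemma 1.** *For every degree sequence, $\mathbb P_0(\text{no cycle})=\det(I-Q)$.*

*Proof.* For $v,w\in V$, let $\mathsf P_{vw}$ be the indicator that $w$ is the parent of $v$. The indicator of having no cycle equals
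$$\det(I-\mathsf P)=\sum_{W\subset V}(-1)^{|W|}\det\mathsf P_W,$$
where $\mathsf P_W$ is a principal submatrix.

If $W$ contains two vertices of the same type, exchanging their slots shows that $\mathbb E_0\det\mathsf P_W=0$. In that case $\det\mathbb E_0\mathsf P_W=0$ as well, since two rows are equal. Otherwise the rows of $\mathsf P_W$ are independent, so again $\mathbb E_0\det\mathsf P_W=\det\mathbb E_0\mathsf P_W$.

The probability is thus $\det(I-\mathbb E_0\mathsf P)$. Finally $\mathbb E_0\mathsf P=\mathsf A\mathsf B$, with $\mathsf A_{vj}=\mathbf 1_{v\in V_j}$ and $\mathsf B_{jw}=\kappa_j(w)/n_j$, and $\mathsf B\mathsf A=Q$. ∎

**Lemma 2 (Height bound).** *Suppose $\det(I-Q)>0$, and put $G=(I-Q)^{-1}$. Let $H_j(u)$ be the number of vertices of type $j$ on the ancestral line of $u$, including $u$. For every nonempty $W\subset V$,*
$$\mathbb E\max_{u\in W}H_j(u)\le3(1+\log|W|)\,G_{jj}.$$

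*Proof.* Reveal the slots of all vertices not of type $j$, and suppose they create no cycle. Each slot of type $j$ then leads, through vertices of other types, either to a vertex of type $j$ or to $o$. Let $R$ be the number leading to $o$. What remains is a configuration with one type and $R$ root slots, which has no cycle with probability $R/n_j$. By Lemma 1 and Cramer's rule,
$$\mathbb E[n_j/R]\le\frac{\mathbb P_0(\text{no cycle avoids type }j)}{\det(I-Q)}=G_{jj}.$$

Consider a uniform forest with one type, $n'\ge2$ vertices and $R$ root slots. By Lemma 1, a given vertex with $\kappa$ slots is a root with probability $(R-1+\kappa)/(n'-1)$. If it is not a root, merge it with its parent and repeat.

Hence, when $R\ge2$, each $H_j(u)$ is conditionally dominated by a geometric variable of parameter $R/(2n_j)$. The conditional mean of the maximum is then at most $1+2(1+\log|W|)n_j/R$. When $R=1$, use $H_j\le n_j$. ∎

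From now until Section 6 we work under the hypotheses of Theorem 1. Let $\mathcal L=\operatorname{diag}(\nu)(I-Q)$, the Laplacian of the fluxes. For a $d\times d$ matrix $E$, put $\overline E_{ab}=\sum_{j\in B_a,\,i\in B_b}E_{ji}$. Thus $\overline{\mathcal L}\to\Lambda_0$. For $g\in\mathbb R^d$, let $\operatorname{osc}_ag=\max_{B_a}g-\min_{B_a}g$. We use the convention $\infty\cdot0=0$.

**Lemma 3.** *For all $g\in\mathbb R^d$ and $a\in[m]$,*
$$\sum_{j\in B_a}g_j(\mathcal Lg)_j\ge c\,\Phi\,(\operatorname{osc}_ag)^2-C\|g\|_\infty^2.\tag{5}$$
*There are numbers $D>0$ such that, uniformly over $E$ in bounded sets,*
$$\det(\mathcal L+E)=D\big(\det\overline{\mathcal L+E}+o(1)\big).\tag{6}$$
*In particular $\det(\mathcal L+I)\le CD$ and $\det\mathcal L=\varrho D(Z+o(1))$.*

*Proof.* Up to $O(\|g\|_\infty^2)$, the left side of (5) is
$$\frac12\sum_{j,i\in B_a}\phi_{ji}(g_j-g_i)^2+\frac12\sum_{j\in B_a}g_j^2\sum_{i\in B_a}(\phi_{ji}-\phi_{ij}).$$
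The last inner sum is bounded by (1) and (2). For the first term, cut $B_a$ at the largest gap between consecutive values of $g$, and use the definition of $\Phi$.

By (1) and (2), both $\mathcal L\mathbf 1_{B_a}$ and $\mathbf 1_{B_a}^{\mathsf T}\mathcal L$ are bounded. Choose an orthonormal basis that starts with the normalized vectors $\mathbf 1_{B_a}$. In this basis all entries of $\mathcal L$ are bounded, except those of the last $(d-m)\times(d-m)$ submatrix $\mathcal N$.

By (5), the smallest eigenvalue of the symmetric part of $\mathcal N$ tends to infinity. So $\det\mathcal N>0$ and $\mathcal N^{-1}\to0$. The Schur complement formula gives (6), with $D=\det\mathcal N/\prod_a|B_a|$.

Let $p$ be the column vector $(\phi_{j0}/\varrho)_j$. Since $\mathcal L\mathbf 1=\varrho p$, we have $\det\mathcal L=\varrho(\operatorname{adj}(\mathcal L)p)_1$. Hence
$$\det(\mathcal L+pe_1^{\mathsf T})=(1+\varrho)\det\mathcal L/\varrho.$$
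We may assume $1\in B_1$. The same computation gives $\det(\Lambda_0+\hat\rho e_1^{\mathsf T})=(1+\sum_a\rho_a)Z$. Now apply (6). ∎

## 4. Convergence of the spanned subtrees

### 4.1. Exploration of the ancestral lines

Call $U_1,\dots,U_k$ the *samples*. Give each slot an independent exponential *clock* $\xi_s$ of rate $\gamma_s$.

Starting at $U_1$, place the current vertex in the unused slot of its type with the smallest clock, and move to the owner of that slot. The line ends when it reaches $o$ or an explored vertex. If that vertex is on the same line, we have a loop and stop. Otherwise we continue with the next sample, whose line is empty if it is already explored.

At the end, place the remaining vertices uniformly. This generates $\mathbb P_0$. We keep the notation $\mathbb P_0$ and $\mathbb P$ on the enlarged space.

Let $t_j$ be the number of used slots of type $j$. The *cursor* $y_j$ is the largest of their clocks, or $0$ if there is none. Let $N_j(y)$ count the slots of type $j$ with clock at most $y$, and let $N_{ji}(y)$ count those owned by type $i$.

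The configuration depends on the clocks only through their order within each type. Therefore the processes $N_j$ have the same law under $\mathbb P$ and $\mathbb P_0$. For $1\le Y\le1/\gamma^*$, the inequalities of Chebyshev and Markov give
$$\mathbb P\big(N_j(Y)<\nu_jY/4\big)\le C/Y,\qquad \mathbb P\big(N_j(Y)>n_j/2\big)\le2\gamma^*Y.\tag{7}$$

Two more bounds will be used. Since $|\theta_v|^2\le\sum_{s\ne s'\in S(v)}\gamma_s\gamma_{s'}+\gamma^*|\theta_v|$, the weights $|\theta_v|$ are bounded. By (1), $\sum_{v\in V_j}|\theta_v|=(\nu Q)_j\le C\nu_j$, so
$$\mathbb E_0|\theta_{U_p}|\le C\gamma^*,\qquad 1/n_j\le C\gamma^*.\tag{8}$$

Suppose there is no loop, and let $A\subset V$ be the explored set. The set $V\setminus A$ carries a degree sequence whose root slots are the unused slots of $A\cup\{o\}$. Denote its matrices by $Q^A$ and $G^A$. Put
$$\mathcal L^A=\operatorname{diag}\big(\gamma_j(n_j-t_j)\big)(I-Q^A).$$
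This is the Laplacian of the weights $\phi^A_{ji}$ of the remaining slots, and $G^A_{jj}\le\nu_j(\mathcal L^A)^{-1}_{jj}$.

Let $\mathcal O_Y$ be the event that there is no loop and that, at the end, $y_j\le Y$ and $t_j\le n_j/2$ for all $j$. For a root slot $s$, write $\mathbb P_0^{s,x}=\mathbb P_0(\,\cdot\mid\xi_s=x)$.

Let $X$ be a nonnegative function of the clocks and samples. Apply Lemma 1, and decompose according to the root slot reached by the first line and its clock. This gives
$$\mathbb E[X;\mathcal O_Y]=\sum_{s\in S(o)}\frac{\gamma_s}{\varrho}\int_0^Ye^{-\gamma_sx}\,\mathbb E_0^{s,x}\big[X\mathcal W;\ \mathcal O_Y,\ \text{line 1 ends in }s\big]\,dx,\tag{9}$$
where
$$\mathcal W=\varrho\,\frac{\det\mathcal L^A}{\det\mathcal L}\prod_j\frac{n_j}{n_j-t_j}.$$

Let $f^*$ be the total weight of the non-root slots whose owner is a sample or owns another slot with clock at most $Y$. Apart from the samples, this is a sum of independent bounded variables, of mean at most $CY$ by H2. So $\|f^*\|_p\le C_p(Y+k)$ under $\mathbb P_0$ and $\mathbb P_0^{s,x}$.

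**Lemma 4.** *On $\mathcal O_Y$ we have $\mathcal W\le C(1+f^*)^d$. For every event $\mathcal E$ determined by the clocks and samples,*
$$\mathbb P(\mathcal E\cap\mathcal O_Y)\le C(Y+k)^{d+1}\sup_{s,x}\mathbb P_0^{s,x}(\mathcal E)^{1/2}.\tag{10}$$
*Moreover $\mathbb E[G^A_{jj}/\nu_j;\mathcal O_Y]\le C(Y+k)^{d+1}$.*

*Proof.* We have $\phi^A_{ji}\le\phi_{ji}$ for $i\ge1$, and $\phi^A_{j0}\le\phi_{j0}+f^*$. So $\det\mathcal L^A$ and all its principal minors are at most
$$\det\big(\mathcal L+(1+f^*)I\big)\le(1+f^*)^d\det(\mathcal L+I).$$
By Lemma 3, both $\mathcal W$ and $\mathcal W\,(\mathcal L^A)^{-1}_{jj}$ are at most $C(1+f^*)^d$. Conclude with (9) and the Cauchy–Schwarz inequality. ∎

The difference $\mathcal L^A-\mathcal L$ need not be bounded, so we correct it. For $j,i\in[d]$, let $e_{ji}$ be the fraction of used slots among those of type $j$ owned by $V_i$, and let $e=\max e_{ji}$. Let $f_{ji}$ be the weight of the unused slots of type $j$ owned by $A\cap V_i$. Then $\phi^A_{ji}=(1-e_{ji})\phi_{ji}-f_{ji}$.

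When $e\le1/2$, let $\widetilde{\mathcal L}$ be the Laplacian with conductances $\phi^A_{ji}/(1-e_{ji})$ for $i\geq 1$ and $\phi^A_{j0}/(1-e)$. Since $\phi^A_{j0}\ge\sum_if_{ji}$, on $\mathcal O_Y$ we have
$$\widetilde{\mathcal L}=\mathcal L-\operatorname{diag}(\phi_{j0})+F,\qquad f_{ji}\le F_{ji}\le C(1+f^*).\tag{11}$$
The principal minors of $\widetilde{\mathcal L}$ and $\mathcal L^A$, including the determinant, agree up to a factor in $[1,(1-e)^{-d}]$.

### 4.2. Synchronization inside a block

**Lemma 5.** *Let $0<\epsilon\le1\le Y$. Under $\mathbb P_0$ or $\mathbb P_0^{s,x}$, outside an event of probability at most $C\epsilon^{-1}(\sqrt{Y/\Phi}+\gamma^*Y^2)$,*
$$|y_j\wedge Y-y_i\wedge Y|\le C\big(\epsilon+(Y+k)/\Phi\big)$$
*for all $i,j$ in the same block. This holds at every step, up to and including the first at which a cursor exceeds $Y$.*

*Proof.* Let $N(y)$ count the clocks below $y$ in a set of slots of type $j$ and total weight $w$. Then $N(y)-\int_0^y(w-\gamma_jN(u))\,du$ is a martingale of variance at most $wy$. By Doob's inequality,
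$$\mathbb E_0\sup_{y\le Y}|N(y)-wy|\le2\sqrt{wY}+\gamma^*Y^2w.\tag{12}$$
So, outside an event of the stated probability, $|N_{ji}(y)-\phi_{ji}y|\le\epsilon(\phi_{ji}+\Phi)$ for all $j,i\in[d]$ and $y\le Y$.

Truncate the cursors at $Y$. Fix $\emptyset\ne J\subsetneq B_a$, and put $w=\phi(J,B_a\setminus J)\ge\Phi$. By (1) and (2), the reverse flux is $w+O(1)$. On each line, the numbers of steps from $J$ to $[d]\setminus J$ and in the opposite direction differ by at most one. Hence
$$w\min_{j\in J}y_j\le w\max_{i\in B_a\setminus J}y_i+C(\epsilon w+Y+k).$$
This bounds every gap between consecutive cursors of the block. ∎

### 4.3. Proof of Theorem 1

**Lemma 6.** *Fix $k$ and $Y$. Work under $\mathbb P_0$, or under $\mathbb P_0^{s,x}$ with $s$ in block $a$ and $0<x<Y$. The exploration can be coupled with that of Section 2.3, under $\mathbf P$ or $\mathbf P^{a,x}$ respectively, so that the following holds when both are stopped as soon as a cursor exceeds $Y$.*

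*With probability tending to one, they agree on whether they are stopped, whether there is a loop, and whether the first line ends at the added point. On the event that both finish without a loop, the difference of the rescaled distance arrays and $D^{-1}\det\mathcal L^A-\det\Lambda$ tend to zero in probability.*

*Proof.* Call a slot *early* if its clock is at most $Y$. Call it *foreign* if its owner is $o$ or lies outside the block of the slot. An early slot is *special* if it is foreign or its owner has another early slot. Represent each early slot by its clock, on the half-line of its block. By (8), with high probability the samples are distinct, have weight $o(1)$, and own no early slot.

*Step 1: the special slots.* Let $h_n\to\infty$ slowly. Call $v_h$ *big* if $h\le h_n$ and $\theta_h\ne0$, and call all other vertices *small*. We can ensure that $h_n\gamma^*\to0$, that each big $v_h$ lies in block $a_h$, and that $\sum_{\rm big}|\theta_{v_h}-\theta_h|\to0$. Then $\eta:=\max_{\rm small}|\theta_v|\to0$, and
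$$\sum_{v\text{ small}}\ \sum_{s\ne s'\in S_a(v)}\gamma_s\gamma_{s'}\to\sigma_a^2,\qquad \sum_{v\text{ small, in block }b}\theta_v(a)\to q_{ab}\quad(b\ne a).$$

On $[0,Y]$, one clock differs from a Poisson process of the same rate by $O(\gamma_s^2)$ in total variation. So, with high probability, we can make the early slots of the big vertices and of $o$ coincide with the corresponding $h$-points and root points.

Foreign slots have bounded total weight. With H2, this shows that the expected number of small vertices with three early slots, or with two early slots of which one is foreign, is $O(\eta)$. The remaining special slots of small vertices are single foreign slots, and pairs in the owner's block. These arise from independent events whose probabilities tend to zero uniformly. Their intensities converge uniformly to $q_{ab}$ and $\sigma_a^2$. By Poisson approximation in total variation, we can make them coincide with the exits and pairs.

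In the continuum, the hubs $h>h_n$ produce no special point with high probability. The total weight of those having a point in $[0,Y]$ has mean at most $Y\sum_{h>h_n}|\theta_h|^2\to0$.

*Step 2: the lines.* The continuum model has finitely many special points in $[0,Y]$, almost surely distinct from one another and from $0$ and $Y$. By Lemma 5, the cursors of a block stay within $o(1)$ of one another. So, with high probability, the discrete exploration uses the special slots of each block in increasing order, and no cursor exceeds $Y$ while one of them remains unused in its block.

A line can change block or end only at a special slot, and there the two sets of rules agree. By induction, both explorations meet the same special points in the same order.

By (12), $\sum_{j\in B_a}N_j(y)=\lambda\beta_ay+o(\lambda)$ in probability, uniformly in $y\le Y$, and each $N_j$ changes by $o(\lambda)$ over intervals of length $o(1)$. The lengths between consecutive special points therefore converge, and so do the distances.

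*Step 3: the determinant.* Put
$$\chi_a(y)=\sum_{v\text{ small}}\ \sum_{s\ne s'\in S_a(v)}\gamma_s\mathbf 1\{\xi_{s'}\le y\}.$$
Its mean tends to $\sigma_a^2y$ and its variance is $O(\eta)$. By monotonicity, $\chi_a(y)\to\sigma_a^2y$ in probability, uniformly on $[0,Y]$.

The following weights are $o(1)$ in probability:

- that of the samples, and of the small vertices owning a special slot;
- that of the foreign slots of small vertices owning another early slot;
- that of the early slots which are foreign or are owned by a big vertex.

Every other explored small vertex owns exactly one early slot, which is used and lies in its own block. So the unused weight in block $a$ of the explored small vertices is $\sigma_a^2\ell_a+o(1)$, and their foreign weight is $o(1)$.

The explored big vertices are the visited hubs, except possibly for those with a non-special point within $o(1)$ of a final cursor. The hubs with a point in $[0,Y]$ have almost surely finite total weight, so the exceptions have weight $o(1)$. Comparing with (3), we get $\overline{\mathcal L^A}-\Lambda\to0$.

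Finally $e\to0$ in probability, since each slot is early with probability at most $\gamma^*Y$. Block sums involve only the conductances between blocks and to the root, which are tight. Hence the block sums of $\widetilde{\mathcal L}$ also approach $\Lambda$. Conclude with (11) and (6). ∎

*Proof of Theorem 1.* We first show that
$$\lim_{Y\to\infty}\liminf\mathbb P(\mathcal O_Y)=1.\tag{13}$$

Take $k=1$, and stop just before a cursor exceeds $Y$. Let $\mathcal D$ be the event that the line has not ended by then, and that $t_j\le n_j/2$ for all $j$. Given the processes $N_j$ and the path drawn, the rest of the configuration is uniform under $\mathbb P_0$.

Merge the path into its last vertex, of type $i_0$, which inherits all the unused slots of the path. The resulting Laplacian $\mathcal L'$ has conductances
$$\phi'_{j0}=\phi_{j0}\le\varrho,\qquad \phi'_{ji}\le\phi_{ji}+f^*\mathbf 1_{i=i_0}.$$
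Regard the terms $f^*$ as separate edges. In each directed spanning tree, replace the first edge to $0$ by a new edge to $0$ of weight one, and redirect the edges of weight $f^*$ to $0$. This map is injective, so
$$\det\mathcal L'\le\varrho\det\big(\mathcal L+(1+f^*)I\big)\le C(1+f^*)^d\det\mathcal L.$$
By Lemma 1 and the Cauchy–Schwarz inequality, $\mathbb P(\mathcal D)\le CY^d\,\mathbb P_0(\mathcal D)^{1/2}$.

By Lemma 6, $\limsup\mathbb P_0(\mathcal D)$ is at most the probability that the first continuum line is still running at time $Y$. Until it ends, this line follows the chain with rates $L$.

In case (a), the chain killed at rates $\rho$ has a lifetime with an exponential tail. In case (b), outside an event of probability $Ce^{-cY}$, the chain spends time at least $cY$ in block $b$ before time $Y$, and $[0,cY]$ on half-line $b$ contains a pair or two $h$-points. The line has then ended. In both cases $\limsup\mathbb P(\mathcal D)\le CY^de^{-cY}$.

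With (7), this shows that $H_j(U_1)/\nu_j$ is tight under $\mathbb P$. The same holds for each sample, so $t_j/\nu_j$ is tight for every $k$. Since $y_j>Y$ if and only if $t_j>N_j(Y)$, (7) gives (13).

Now apply (9) to a bounded continuous function $X\ge0$ of the rescaled array. Root slots of the same type contribute equally. By Lemmas 3 and 6, $\mathcal W-\det\Lambda/Z\to0$ on $\mathcal O_Y$. By Lemma 4, $\mathcal W\mathbf 1_{\mathcal O_Y}$ is bounded in $L^2$, uniformly in $x$.

So $\mathbb E[X;\mathcal O_Y]$ converges to (4), restricted to the event that all cursors stay below $Y$. Let $Y\to\infty$ and use (13). The choice $X=1$ shows that (4) has total mass one. ∎

## 5. Tightness

Take independent uniform samples, infinitely many of each type. Let $T(k)$ be the subtree spanned by $o$ and the first $k$ samples of each type.

Let $\mathcal G_M$ be the event that, for all $j$, $T(1)$ has at most $M\nu_j$ vertices of type $j$ and $G^{T(1)}_{jj}\le M\nu_j$. By (13) and Lemma 4,
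$$\lim_{M\to\infty}\liminf\mathbb P(\mathcal G_M)=1.$$

Put $\varepsilon=\gamma^*+1/\Phi$. Let $f_a(k)$ be the weight of the slots $s\in S_a(v)$, $v\in V$, such that $\xi_s>k^2$ and another slot of $S_a(v)$ has clock at most $k^{1/4}$. This is a sum over $v$ of independent bounded variables. When $k^2\gamma^*$ is small, its mean is at least $\psi_a(k^{1/4})/2$, and Chernoff's bound gives
$$\mathbb P_0\big(f_a(k)<\psi_a(k^{1/4})/4\big)\le\exp\big(-c\psi_a(k^{1/4})\big).\tag{14}$$

**Lemma 7.** *For $k\ge C$, $C\le K\le\Phi$ and every block $a$,*
$$\mathbb P\Big(\mathcal G_M,\ \max_{j\in B_a}\frac{G^{T(k)}_{jj}}{\nu_j}>\frac CK\Big)\le\frac{C_M}k+k^C\Big(\varepsilon^{1/4}+e^{-\sqrt k}+\mathbb P_0\big(f_a(k)<K\big)^{1/2}\Big).$$

*Proof.* We may assume $k^8\varepsilon\le1$. Explore the $dk$ lines, and put $Y=k^2$ and $x=k^{1/3}$.

Given $T(1)$, the rest of the forest is uniform. By Lemma 2, $\mathbb E[t_j;\mathcal G_M]\le C_Mk\nu_j$. Markov's inequality and (7) give $\mathbb P(\mathcal G_M\setminus\mathcal O_Y)\le C_M/k$.

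Let $X$ count the slots of block $a$ with clock at most $x$ that are foreign, or whose owner has another such slot. Write $X=\sum_vX_v$ according to the owner. Let $X'_v\ge X_v$ count all the slots of $S_a(v)$ with clock at most $x$. Since $\mathbb E_0e^{X'_v/x}\le C$,
$$\mathbb E_0e^{X_v/x}\le1+x^{-1}\mathbb E_0\big[X_ve^{X'_v/x}\big]\le1+C\theta_v(a)\mathbf 1_{v\text{ not in block }a}+Cx\sum_{s\ne s'\in S_a(v)}\gamma_s\gamma_{s'}.$$
Hence $\mathbb E_0e^{X/x}\le e^{Cx}$. Fixing the clock of one root slot changes $X$ by at most one.

Uniformly under the conditioned laws in (10), we therefore have the following bounds.

1. We have $X\ge k$ with probability at most $\exp(Ck^{1/3}-k^{2/3})$.
2. Two samples coincide, or a sample owns a slot with clock at most $x$, with probability at most $Ck^2\gamma^*$, by (8).
3. The conclusion of Lemma 5 with $\epsilon=1$ fails with probability at most $Ck^4\varepsilon^{1/2}$.
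4. For some $j,i\in[d]$, more than half of the slots of type $j$ owned by $V_i$ have clock at most $Y$, with probability at most $Ck^2\gamma^*$.

By (10), it suffices to prove the bound on $G^{T(k)}_{jj}$ when $\mathcal O_Y$ holds, none of these four events occurs, and $f_a(k)\ge K$.

Suppose all cursors of block $a$ end at or below $x$. The number $t$ of explored vertices in this block equals the number of its used slots. At least $t-X$ of these slots have distinct owners in the block, all explored. The $k$ samples of any type in the block are further explored vertices. So $t\ge t-X+k$, which contradicts $X<k$.

Thus some cursor of the block exceeds $k^{1/3}$. By Lemma 5 all of them exceed $k^{1/4}$. The slots counted in $f_a(k)$ are therefore unused slots of explored vertices. Foreign slots have bounded weight, so $\sum_{l,i\in B_a}f_{li}\ge K-C$.

Fix $j\in B_a$, and put $g=\widetilde{\mathcal L}^{-1}e_j$. By the maximum principle, $0\le g_l\le g_j$ for all $l$. By (5) and (11),
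$$g_j=\sum_{l\in B_a}g_l(\widetilde{\mathcal L}g)_l\ge c\Phi(\operatorname{osc}_ag)^2+(K-C)\min_{l\in B_a}g_l^2-Cg_j^2.$$
Either $\operatorname{osc}_ag\ge g_j/2$ or $\min_{B_a}g\ge g_j/2$. In both cases $g_j\le C/K$. Finally $G^{T(k)}_{jj}\le2^d\nu_jg_j$. ∎

*Proof of Theorem 2.* *(i)* Fix a large $K$ and a block with $\beta_a>0$. We claim that $\limsup\mathbb P_0(f_a(k)<K)$ decays faster than any power of $k$.

If $\sigma_a>0$, this follows from (14), because $\liminf\psi_a(x)\ge\sigma_a^2x$. Otherwise choose finitely many hubs with $\theta_h(a)>0$ whose weights in block $a$ sum to more than $K$. Outside an event of probability $C_K\exp(-c_Kk^{1/4})$, each has a clock at most $k^{1/4}$ in block $a$. Their slots with clock at most $k^2$ have weight $o(1)$. This proves the claim.

By Lemma 7, if $k$ is large then with probability close to one $G_{jj}^{T(k)}\le C\lambda/K$ on all blocks with $\beta_a>0$. On the other blocks, $G_{jj}^{T(1)}=o(\lambda)$ on $\mathcal G_M$. By Lemma 2, the distance from a new sample to $T(k)$, divided by $\lambda$, is small in probability for large $k$.

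The tree $\lambda^{-1}T(k)$ has at most $dk$ leaves and tight length. Thus most of the mass of each measure is covered by a tight number of small balls. This is GP tightness [14].

*(ii)* Replacing $\varphi(x)$ by $\varphi(x)\wedge x$, assume $\varphi(x)\le x$. By monotonicity,
$$\frac{\log z}{2\varphi(z)}\le\int_{\sqrt z}^z\frac{dx}{x\varphi(x)},\tag{15}$$
so $\varphi(z)/\log z\to\infty$.

Consider first a block with $\nu(B_a)\log n=o(\lambda)$. Apply Lemma 2 given $T(1)$, with $W$ the set of all remaining vertices. On $\mathcal G_M$, the largest number of vertices of this block on an ancestral line is $o(\lambda)$ in probability.

For the other blocks, fix a small $\delta'>0$ and a large $k_0$. Put $k_l=k_0^{2^l}$, and let $l^*$ be the last index with $k_{l^*}\le n^{\delta'}$. Apply Lemma 7 and (14) with $K=\varphi(k_l^{1/4})/4$, and sum over $l\le l^*$. The limit superior of the sum of the error terms tends to zero as $k_0\to\infty$. So, with probability close to one,
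$$G^{T(k_l)}_{jj}\le C\lambda/\varphi(k_l^{1/4})\qquad\text{for all }l\le l^*.\tag{16}$$

Put $T(k_{l^*+1})=T$. Let $\Delta_l$ be the largest number of vertices of type $j$ outside $T(k_l)$ on an ancestral line of $T(k_{l+1})$. The maximum involves at most $dk_l^2$ lines if $l<l^*$, and at most $n\le k_{l^*}^{2/\delta'}$ lines if $l=l^*$.

By Lemma 2, the expectation of $\Delta_l$ on the event that (16) holds at index $l$ is at most $C\lambda\log k_l/\varphi(k_l^{1/4})$. By (15), these bounds sum to at most
$$C\lambda\int_{k_0^{1/8}}^\infty\frac{dx}{x\varphi(x)}.$$
Every ancestral line has at most $\sum_l\Delta_l$ vertices of type $j$ outside $T(k_0)$. Summing over types, for every $\epsilon>0$,
$$\lim_{k\to\infty}\limsup\mathbb P\Big(\max_{v\in V}\operatorname{dist}(v,T(k))>\epsilon\lambda\Big)=0.\tag{17}$$
With Theorem 1, this gives GHP tightness.

*Identification.* In any subsequential limit, independent samples from the $d$ measures have the distance arrays of Theorem 1. Each measure is the almost sure limit of the empirical measures of its samples. Since (4) depends on the types only through their blocks, two types in the same block have the same limit measure. In case (ii) the limit is a compact real tree, in which the union of the sampled subtrees is dense by (17). So the limit is $\mathcal T_\Theta$. ∎

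## 6. Scaling limits of CMBGW forests

Label the individuals of each type of $\mathcal F_N$ uniformly. Every plane forest corresponds to $\prod_jn_j!$ pairs made of a family of child vectors and a configuration without cycles. Its probability depends only on the child vectors. So, given them, the forest has law $\mathbb P$.

Let $\widetilde{\mathbb P}$ be the law of independent vectors $\kappa(v)$, with law $\mu_i^N$ for $v\in V_i$, conditioned on $\sum_v\kappa(v)=\mathbf n-\mathbf r$. By Lemma 1, the child vectors of $\mathcal F_N$ have law $\widetilde{\mathbb P}$ biased by $\det(I-Q)$.

We check the hypotheses of Theorem 2(ii) in probability or in law. The theorems then follow by Skorokhod's representation along subsequences.

### 6.1. Finite variance

*Proof of Theorem 3.* Identify $\Gamma$ with $\mathbb Z^{d'}$. Consider a sum of independent vectors in which the number with law $\mu_i^N$ is asymptotic to a positive multiple of $N$, for each $i$.

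Finitely many atoms, whose differences generate $\Gamma$, have masses bounded below. So the characteristic function of the sum has modulus at most $e^{-cN|t|^2}$ on $[-\pi,\pi]^{d'}$. Lindeberg's theorem and dominated convergence in the inversion formula give the local limit theorem. Thus point probabilities are at most $CN^{-d'/2}$. They are at least $cN^{-d'/2}$ at points of the relevant coset within $O(\sqrt N)$ of the mean.

Split every $V_i$ into two halves. By H4 and these bounds, we obtain:

(∗) *Under $\widetilde{\mathbb P}$, the child vectors in all first halves have a bounded density with respect to their unconditioned law. The same holds for the second halves.*

Laws of large numbers therefore transfer to $\widetilde{\mathbb P}$. In probability, $Q\to Q^\infty$, the empirical second moments converge, and $\max_v|\kappa(v)|=o(\sqrt N)$.

Suppose $j$ is recurrent and $i$ is outside its class. Then $M_{ij}=0$, so the second moment of $\kappa_j$ under $\mu_i^N$ tends to zero. Hence $\sum_{v\in V_i}\kappa_j(v)=n_iM^N_{ij}+o(\sqrt N)$ in probability.

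On each recurrent class, restrict $Q$ to the class and put the missing mass on the diagonal. Let $\nu$ be $\sqrt N$ times the stationary law of this matrix. For transient $j$, put $\nu_j=1$. This is a gauge for $\lambda=\sqrt N$, with $\gamma_j\sim w_j$. Hypotheses H1 and H2 hold, and the degree sequences converge to $\Theta$.

Moreover $\Phi\ge c\sqrt N$. For a recurrent class, $\sigma_a>0$ implies that at least $cN$ vertices own two slots of block $a$. So $\psi_a(x)\ge cx$ for $x\le\sqrt N$, and H3 holds.

It remains to handle the bias. Let $m'$ be the number of recurrent classes, and $X$ the number of foreign slots of recurrent type. A directed spanning tree has an edge leaving each recurrent class, and one of these edges can be chosen to go to $0$. Thus
$$\det(I-Q)\le C\,\frac{|\mathbf r|}N\Big(\frac XN\Big)^{m'-1}.$$

The variable $X$ is a constant minus a sum of nonnegative variables with bounded second moments, one for each vertex. Its unconditioned mean is $O(\sqrt N)$. Such sums have sub-Gaussian lower tails, so (∗) shows that $X/\sqrt N$ has bounded moments of all orders under $\widetilde{\mathbb P}$.

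Conversely, $Z>0$ provides a directed spanning tree of the blocks with one root edge satisfying $\hat\rho_a>0$ and all other limiting rates positive. Extend it inside the recurrent classes by edges with $Q^\infty_{ji}>0$. This shows that, with probability tending to one,
$$\det(I-Q)\ge c\,|\mathbf r|\,N^{-1-(m'-1)/2}.$$
The normalized bias is therefore bounded in $L^2(\widetilde{\mathbb P})$, and it preserves convergence in probability. ∎

Corollary 1 is the case $m=1$, $\rho=0$, together with the Appendix.

### 6.2. Heavy tails

We use two classical results. A lattice law whose support differences generate $\mathbb Z^d$, and which is attracted to a nondegenerate stable law, satisfies the uniform local limit theorem [17]. A nondegenerate centred stable law of index $\alpha>1$ has an everywhere positive density [18].

*Proof of Theorem 4.* Let $(X_t)$ be the stable process of the statement, and $p_t$ its density.

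Apply the local limit theorem to the sum of one vector of each type. A sum containing $\lfloor tn_i\rfloor$ vectors of each type $i$ splits into $\lfloor cN\rfloor$ such groups and an independent remainder, which converges in law after centring and rescaling. By convolution it satisfies the local limit theorem with density $p_t$.

The centred and rescaled value of the total sum is $(\mathbf n-\mathbf r-\mathbf nM)/R_N\to\mathbf y:=\mathbf z(I-M)$, and $p_1(\mathbf y)>0$. So (∗) holds again, and $Q\to Q^\infty$. By the matrix-tree theorem, $N\det(I-Q)$ is bounded and converges in probability to a positive constant. The bias is thus negligible in total variation.

Take $\lambda=N/R_N$ and one block. Choose the gauge as before, with $\lambda$ in place of $\sqrt N$. Then $\gamma_j\sim u_j/R_N$ and $\Phi\ge c\lambda$.

Fix $t<1$, and consider the first $\lfloor tn_i\rfloor$ vertices of each type. Without conditioning, their centred sum divided by $R_N$ and the point measure of their vectors $\kappa(v)/R_N$ converge jointly to $X_t$ and the jumps of $X$ up to time $t$. Under $\widetilde{\mathbb P}$, their density is bounded and converges to $p_{1-t}(\mathbf y-X_t)/p_1(\mathbf y)$, which defines the bridge.

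By (∗), for $t>1/2$ the remaining vertices contain a vector larger than $\epsilon R_N$ with probability at most $C_\epsilon(1-t)$. By (∗) and Karamata's theorem,
$$\limsup\ \widetilde{\mathbb E}\sum_v\frac{|\kappa(v)|^2}{R_N^2}\mathbf 1\{|\kappa(v)|\le\epsilon R_N\}\le C\epsilon^{2-\alpha}.$$
So the ranked weights $\theta_v$ converge in law in $\ell^2$ to the ranked numbers $\mathbf u\cdot\Delta_h$, and $\sigma=0$. The limit is admissible.

For H3, fix $1<\alpha'<\alpha$. For $1\le x\le R_N^{1/2}$, Potter's bounds show that the unconditioned mean number of vertices in the first halves with $|\kappa(v)|\ge R_N/x$ is at least $cx^{\alpha'}$. Each contributes at least $c/x$ to $\psi_1(x)$.

Apply Chebyshev's inequality at dyadic values of $x$, and then (∗). Outside an event of probability $Cx_0^{-\alpha'}$, we get $\psi_1(x)\ge cx^{\alpha'-1}$ on $[x_0,R_N^{1/2}]$. Thus H3 holds with a tight random $x_0$, which we include in the Skorokhod representation. ∎

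## Appendix

*Proof of Proposition 1.* *(i)* Pass to a subsequence along which each $\phi_{ji}$ converges in $[0,\infty]$. Join $j$ and $i$ if $\phi_{ji}+\phi_{ij}\to\infty$, and take the connected components as blocks. By (1), the fluxes into and out of any set of types differ by $O(1)$. This gives (2).

If $|\theta_v|\ge2\gamma^*$, then $|\theta_v|^2\le2\sum_{s\ne s'\in S(v)}\gamma_s\gamma_{s'}$. Enumerating $V$ by decreasing weight, H2 gives $|\theta_{v_h}|\le\max(2\gamma^*,Ch^{-1/2})$. A diagonal extraction makes all quantities in the definition converge. Fatou's lemma gives $\sum_h|\theta_h|^2<\infty$, $\sigma_a^2\ge0$ and $q_{ab}\ge0$.

*(ii)* Let $\epsilon\to0$, $d=m$, $\gamma_a=\epsilon$ and $\lambda=\epsilon^{-2}$. Put $r_a=\lceil\rho_a/\epsilon+\hat\rho_a/\sqrt\epsilon\rceil$. Take the following vertices of type $a$:

- for each hub with $a_h=a$, up to a slowly growing index, one vertex with $\lfloor\theta_h(b)/\epsilon\rfloor+\mathbf 1_{b=a}$ children of each type $b$;
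- $\lfloor\sigma_a^2/(2\epsilon^2)\rfloor$ vertices with two children of type $a$;
- for each $b\ne a$, $\lfloor q_{ba}/\epsilon\rfloor$ vertices with one child of type $a$ and one of type $b$;
- $\lceil\beta_a\epsilon^{-3}+\epsilon^{-1}\rceil$ vertices with a single child, of type $a$.

Each of these owns a slot of its own type, so we can add leaves until slots and vertices balance. Conditions (1), H1, H2 and convergence to $\Theta$ follow by summing the weights. ∎

**The case of one block.** Let $m=1$, $\beta_1=1$ and $\rho=0$, so that $Z=1$. Let $X_h$ be the first $h$-point, and put $\omega=\sigma_1^2\,dx+\sum_h\theta_h\delta_{X_h}$.

Let $y_1<\dots<y_k$ be the cursor positions at which the lines end. Let $z_p\le y_p$ be the position to which line $p+1$ is glued. Given $(X_h)$, formula (4) assigns them the measure
$$\omega[0,y_k]\,\exp\Big(-\int_0^{y_k}\omega[0,y]\,dy\Big)\prod_{p\le k}dy_p\prod_{p<k}\omega(dz_p).$$
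This is the law of the first cuts and glue points in the stick-breaking construction of the ICRT [9, Section 2.1].

The only difference is that we glue each stick by its right end. A visited hub contributes the factor
$$\theta_he^{-\theta_hX_h}e^{-\theta_h(y_k-X_h)}\,dX_h=\theta_he^{-\theta_hy_k}\,dX_h,$$
so the law is invariant under reflection of each stick. The two trees therefore have the same law. Without hubs this is Aldous's construction [2] of the tree coded by $2/\sigma_1$ times a standard Brownian excursion.

## References

[1] L. Addario-Berry, P. Beltran, B. Stufler and P. Thévenin, *Scaling limits of multitype Bienaymé trees*, arXiv:2507.23241.

[2] D. Aldous, *The continuum random tree III*, Ann. Probab. 21 (1993).

[3] D. Aldous and J. Pitman, *Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent*, Probab. Theory Related Fields 118 (2000).

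[4] O. Angtuncio Hernández, *Fast simulation of size-constrained multitype Bienaymé–Galton–Watson forests and applications*, arXiv:2003.03036.

[5] O. Angtuncio Hernández and D. Clancy Jr., *Multitype Lévy trees as scaling limits of multitype Bienaymé–Galton–Watson trees*, arXiv:2502.04238.

[6] G. Berzunza Ojeda, *On scaling limits of multitype Galton–Watson trees with possibly infinite variance*, ALEA 15 (2018).

[7] G. Berzunza Ojeda, C. Holmgren and P. Thévenin, *Convergence of trees with a given degree sequence and of their associated laminations*, arXiv:2111.07748.

[8] A. Blanc-Renaudie, *Compactness and fractal dimensions of inhomogeneous continuum random trees*, Probab. Theory Related Fields 185 (2023).

[9] A. Blanc-Renaudie, *Limit of trees with fixed degree sequence*, arXiv:2110.03378.

[10] A. Blanc-Renaudie and E. Kammerer, *Scaling limit of trees with vertices of fixed degrees and heights*, Ann. H. Lebesgue 9 (2026).

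[11] N. Broutin and J.-F. Marckert, *Asymptotics of trees with a prescribed degree sequence and applications*, Random Structures Algorithms 44 (2014).

[12] M. Camarri and J. Pitman, *Limit distributions and random trees derived from the birthday problem with unequal probabilities*, Electron. J. Probab. 5 (2000).

[13] L. Chaumont and R. Liu, *Coding multitype forests: application to the law of the total population of branching forests*, Trans. Amer. Math. Soc. 368 (2016).

[14] A. Greven, P. Pfaffelhuber and A. Winter, *Convergence in distribution of random metric measure spaces*, Probab. Theory Related Fields 145 (2009).

[15] B. Haas and R. Stephenson, *Scaling limits of multi-type Markov branching trees*, arXiv:1912.07296.

[16] G. Miermont, *Invariance principles for spatial multitype Galton–Watson trees*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).

[17] E. L. Rvačeva, *On domains of attraction of multi-dimensional distributions*, Selected Transl. Math. Statist. Probab. 2 (1962).

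[18] S. J. Taylor, *Sample path properties of a transient stable process*, J. Math. Mech. 16 (1967).

[19] D. B. Wilson, *Generating random spanning trees more quickly than the cover time*, Proc. 28th ACM STOC (1996).
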